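\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{On a class of complete biharmonic hypersurfaces in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The global version of the generalized Chen conjecture asserts that complete biharmonic submanifolds of manifolds with nonpositive sectional curvature are minimal. We show that it is false in every dimension $n\geq 2$ and every codimension. Our examples are properly embedded copies of $\R^n$ in Hadamard manifolds of strictly negative curvature. They are built from a family of parallel hypersurfaces and a solution of a system of ODEs. We then find exactly how negative the ambient curvature has to be. Given a nondecreasing function $G\geq 1$, a curvature bound $-G(d)\leq \bar K\leq 0$, where $d$ is the distance to a point, forces all properly immersed biharmonic submanifolds to be minimal if and only if $\int^\infty G^{-1/2}=\infty$. Finally, without assuming properness, we prove the conjecture for surfaces in three-manifolds of bounded nonpositive curvature.
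\end{abstract}

\section{Introduction}

An isometric immersion $f\colon M^n\to \bar M$ is {\em biharmonic\/} if it is a critical point of $\int|\tau(f)|^2$ among maps, where $\tau(f)$ is the tension field. By Jiang's formula \cite{jiang}, this means that the mean curvature vector $\Hv$, which we always take to be the trace of the second fundamental form, satisfies
\begin{equation}\label{eq:bih}
\bar\Delta \Hv+\sum_{i=1}^n\bar R(\Hv,f_*e_i)f_*e_i=0 .
\end{equation}
Here $\bar\Delta=\mathrm{tr}\,\bar\nabla^2$ and $e_1,\ldots,e_n$ is an orthonormal frame. Minimal submanifolds are biharmonic, and Chen \cite{chen} conjectured that Euclidean space contains no others. Caddeo, Montaldo and Oniciuc \cite{cmo} extended the conjecture to ambient manifolds with sectional curvature $\bar K\leq 0$. Ou and Tang \cite{outang} disproved this extension with four-dimensional umbilical hypersurfaces of a conformally flat space. Neither their hypersurfaces nor their ambient space is complete, and the problem was reformulated as follows (see \cite{maeta}, \cite{luo}).

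\medskip
\noindent{\bf Global generalized Chen conjecture.} {\em A complete biharmonic submanifold of a Riemannian manifold with $\bar K\leq 0$ is minimal.}
\medskip

This has been verified when $\Hv$ is square integrable \cite{nu}, under other integrability or volume growth conditions \cite{luo}, and for properly immersed submanifolds of Euclidean space \cite{am}. See also \cite{agr} for hypersurfaces. The result closest to ours is due to Maeta \cite{maeta}. He proved the conjecture for proper immersions into complete manifolds with $\bar K\geq -C(1+d^2)^{\alpha/2}$ for some $\alpha<2$, where $d$ is the distance to a fixed point. As far as we know, no complete counterexample has been found before.

Our examples rest on an idea of Tojeiro \cite{tojeiro}. He showed that a hypersurface of $\Sf^n\times\R$ or $\Hy^n\times \R$ on which the gradient of the height function is a principal direction is generated by a family of parallel hypersurfaces and a function of one variable. When the family is isoparametric, the constant mean curvature equation becomes an ODE. We let the mean curvature play the role of the height function, and we use parallel hypersurfaces a second time to produce the ambient space.

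To describe the construction, let $n\geq 2$, put $m=n-1$, and let $g_0$ be the metric of the hyperbolic space $\Hy^m$, with $\Hy^1=\R$. Given a smooth function $w\colon\R\to[1,\infty)$, set
$$
M^n=\R\times\Hy^m,\qquad g=ds^2+w(s)^2g_0,\qquad p=w'/w .
$$
The level sets of $s$ form an isoparametric family of parallel hypersurfaces of $M^n$, with unit normal $T=\partial/\partial s$. Given smooth functions $\kappa,\mu\colon\R\to[-1/2,1/2]$, define a symmetric tensor $A$ by
$$
AT=\kappa(s)T\qquad\mbox{and}\qquad AX=\mu(s)X\quad\mbox{for }X\in\{T\}^\perp .
$$
If $A$ were the shape operator of a hypersurface of $\Hy^{n+1}$, then the parallel hypersurface at distance $t$ would have the metric $g((\cosh t-\sinh t\,A)^2\,\cdot\,,\cdot)$. We turn this formula into a definition, and endow $\bar M^{n+1}=\R\times M^n$ with the metric
\begin{equation}\label{eq:metric}
\bar g=dt^2+J^2ds^2+w^2L^2g_0,
\end{equation}
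where
$$
J=\cosh t-\kappa(s)\sinh t\qquad\mbox{and}\qquad L=\cosh t-\mu(s)\sinh t .
$$
Metrics of this form are familiar from the work of Uhlenbeck \cite{uhlenbeck}. Here, however, $g$ and $A$ are not required to satisfy the Gauss and Codazzi equations of $\Hy^{n+1}$.

\begin{theorem}\label{thm:ode}
The metric $\bar g$ is complete, and $f(x)=(0,x)$ is a proper isometric embedding of $M^n$ into $\bar M^{n+1}$ with shape operator $A$. It is biharmonic if and only if $H=\kappa+m\mu$ and $\delta=\kappa-\mu$ satisfy
\begin{align}
H''+mpH'&=\Big(n+\frac{H^2+m\delta^2}{n}\Big)H,\label{eq:ode1}\\
(H\delta)'+np\,H\delta&=\frac{n-4}{2(n-1)}\,HH' .\label{eq:ode2}
\end{align}
\end{theorem}

If $w$ grows fast enough, this system has small positive solutions on the whole line, and for these solutions $\bar g$ is negatively curved. This leads to our main result. Recall that a {\em Hadamard manifold\/} is a complete simply connected manifold with $\bar K\leq 0$.

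\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $0<\varepsilon<1$, and let $G\colon[0,\infty)\to[1,\infty)$ be a nondecreasing function with $\int_0^\infty G^{-1/2}<\infty$. Then there is a Hadamard manifold $\bar M^{n+1}$ such that
\begin{equation}\label{eq:bounds}
-G(d)\leq\bar K\leq-1+\varepsilon,
\end{equation}
where $d$ is the distance to a point $o\in\bar M$, and which contains a complete, properly embedded, biharmonic hypersurface diffeomorphic to $\R^n$ with $|A|<\varepsilon$ and $\inf H>0$.
\end{theorem}

\begin{corollary}\label{cor:false}
The global generalized Chen conjecture is false in every dimension $n\geq 2$ and every codimension. In each case there are properly embedded counterexamples in Hadamard manifolds that satisfy {\rm(\ref{eq:bounds})}.
\end{corollary}

The hypothesis on $G$ cannot be weakened, as the following extension of Maeta's theorem shows. Its proof combines standard devices of Omori--Yau and Keller--Osserman type (see \cite{cy}, \cite{prs}).

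\begin{theorem}\label{thm:proper}
Let $G\colon[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty G^{-1/2}=\infty$, and let $\bar M$ be a complete manifold with $-G(d)\leq \bar K\leq 0$. Then every properly immersed biharmonic submanifold of $\bar M$ is minimal.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:proper} together give a complete answer for proper immersions.

\begin{corollary}\label{cor:sharp}
Let $n\geq 2$ and let $G\colon[0,\infty)\to[1,\infty)$ be nondecreasing. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] every properly immersed biharmonic $n$-dimensional submanifold of a complete manifold with $-G(d)\leq\bar K\leq 0$ is minimal;
\item[$(ii)$] $\int_0^\infty G^{-1/2}=\infty$.
\end{itemize}
In particular, for $G(r)=(1+r)^\alpha$ with $\alpha\geq 0$, assertion $(i)$ holds if and only if $\alpha\leq 2$.
\end{corollary}

Our last result shows that, in the lowest dimension, a counterexample needs unbounded ambient curvature even if it is not proper. It applies, for instance, to all complete surfaces in $\Hy^2\times\R$ and in compact three-manifolds with $\bar K\leq0$.

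\begin{theorem}\label{thm:surfaces}
Let $\bar M^3$ be a Riemannian manifold with $-k\leq\bar K\leq 0$ for some constant $k$. Then every complete biharmonic surface immersed in $\bar M^3$ is minimal.
\end{theorem}

\section{Preliminaries}

Our sign convention is that $\langle\bar R(X,Y)Y,X\rangle$ is the sectional curvature of the plane spanned by an orthonormal pair $X,Y$. Let $f\colon M^n\to\bar M$ be biharmonic, with $\bar K\leq 0$. The component of $\bar\nabla_X\Hv$ tangent to $M^n$ is $-A_{\Hv}X$, and $\mathrm{tr}\,A_{\Hv}=|\Hv|^2$. Hence (\ref{eq:bih}) gives the well-known inequality
\begin{equation}\label{eq:ko}
\Delta|\Hv|^2\geq 2|\bar\nabla\Hv|^2\geq 2|A_{\Hv}|^2\geq\frac2n|\Hv|^4 .
\end{equation}

Now let $f$ be a hypersurface with unit normal $N$, shape operator $A=-\bar\nabla N$ and mean curvature $H=\mathrm{tr}\,A$. Let $Z$ be the tangent component of $\Ric(N)$. The contracted Codazzi equation reads
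\begin{equation}\label{eq:codazzi}
\dv A=\nabla H-Z .
\end{equation}
The next proposition is known; see \cite{ou}, and \cite{lmo} for the divergence form.

\begin{proposition}\label{prop:hyp}
The hypersurface $f$ is biharmonic if and only if
\begin{equation}\label{eq:normal}
\Delta H=\big(|A|^2-\Ric(N,N)\big)H
\end{equation}
and
\begin{equation}\label{eq:tangent}
2A\nabla H+H\nabla H=2HZ .
\end{equation}
Equation {\rm(\ref{eq:tangent})} is equivalent to $2\,\dv(HA)=H\nabla H$.
\end{proposition}
\proof We have
$$
\bar\Delta(HN)=(\Delta H-|A|^2H)N-2A\nabla H-H\,\dv A,
$$
and the curvature term in (\ref{eq:bih}) equals $H\,\Ric(N)$. Separate the normal and tangent components. Using (\ref{eq:codazzi}) to eliminate either $\dv A$ or $Z$ gives the two forms of the tangent equation.\qed

We also need the curvature of the metric (\ref{eq:metric}). Define functions of $(t,s)$ by
\begin{align*}
a&=1-\frac{1-\kappa\mu}{JL}+\frac1{J^2}\Big[\frac{w''}{w}-(2p\mu'+\mu'')\frac{\sinh t}{L}
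+\kappa'\,\frac{\sinh t}{J}\Big(p-\mu'\frac{\sinh t}{L}\Big)\Big],\\
b&=\frac{p(\kappa-\mu)-\mu'}{J^2L},\\
e&=1-\frac{1-\mu^2-w^{-2}}{L^2}+\frac1{J^2}\Big(p-\mu'\frac{\sinh t}{L}\Big)^2 .
\end{align*}

\begin{proposition}\label{prop:curv}
The metric $\bar g$ satisfies $\Ric(\partial_t,\partial_t)=-n$. At each point, all values of $-\bar K$ lie between the least and the greatest of the numbers $1$, $e$ and the two eigenvalues of
$\left(\begin{smallmatrix}1&b\\ b&a\end{smallmatrix}\right)$.
\end{proposition}
\proof The manifold $\bar M$ is a warped product $B\times_W\Hy^m$, where $W=wL$ and $B=(\R^2,dt^2+J^2ds^2)$. Since $J_{tt}=J$, the surface $B$ has curvature $-1$. By the formulas of Bishop and O'Neill \cite{bo}, the curvature operator of $\bar M$ has the following eigenvalues:
\begin{itemize}
\item $-1$ on $\Lambda^2TB$;
\item those of $-W^{-1}\Hess W$ on $TB\wedge T\Hy^m$;
\item $-(1+|\nabla W|^2)/W^2$ on $\Lambda^2T\Hy^m$, if $m\geq 2$.
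\end{itemize}
Every sectional curvature lies between the extreme eigenvalues, so it suffices to compute these quantities. We have
\begin{gather*}
W_s=w(pL-\mu'\sinh t),\qquad J_s=-\kappa'\sinh t,\\
W_{ss}=w''L-w(2p\mu'+\mu'')\sinh t,
\end{gather*}
as well as the identities
\begin{gather*}
JL_t-J_tL=\kappa-\mu,\qquad J\cosh t-J_t\sinh t=1,\\
JL-J_tL_t=1-\kappa\mu,\qquad L^2-L_t^2=1-\mu^2 .
\end{gather*}
Therefore, in the orthonormal frame $E_0=\partial_t$, $E_1=J^{-1}\partial_s$,
\begin{align*}
\Hess W(E_0,E_0)&=W_{tt}=W,\\
\Hess W(E_0,E_1)&=\partial_t(W_s/J)=bW,\\
\Hess W(E_1,E_1)&=\frac{W_{ss}}{J^2}-\frac{W_sJ_s}{J^3}+\frac{J_tW_t}{J}=aW,
\end{align*}
and $1+|\nabla W|^2=1+W_t^2+W_s^2/J^2=eW^2$. Finally, $\Ric(\partial_t,\partial_t)=-1-mW_{tt}/W=-n$.\qed

\section{The proofs}

\noindent{\em Proof of Theorem \ref{thm:ode}:} Since $J,L\geq\frac12\cosh t$ and $w\geq 1$, we have
\begin{equation}\label{eq:complete}
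\bar g\geq dt^2+\tfrac14(ds^2+g_0),
\end{equation}
so $\bar g$ is complete. The image of $f$ is the closed hypersurface $\{t=0\}$, whose induced metric is $g$. Its principal curvatures with respect to $N=\partial_t$ are the values of $-J_t/J$ and $-L_t/L$ at $t=0$, that is, $\kappa$ and $\mu$. Thus its shape operator is $A$. We have
\begin{equation}\label{eq:kmu}
\kappa=\frac{H+m\delta}{n},\qquad\mu=\frac{H-\delta}{n},\qquad|A|^2=\frac{H^2+m\delta^2}{n}.
\end{equation}
Since $\Delta H=H''+mpH'$ and $\Ric(N,N)=-n$, equation (\ref{eq:normal}) is (\ref{eq:ode1}).

Next, $\nabla_TT=0$ and $\dv\,T=mp$. From $HA=H\mu\,\Id+H\delta\,T\otimes T$ we obtain
\begin{align*}
\dv(HA)&=\big((H\mu)'+(H\delta)'+mpH\delta\big)T\\
&=\Big(\frac2nHH'+\frac mn\big((H\delta)'+npH\delta\big)\Big)T .
\end{align*}
This equals $\frac12HH'\,T$ if and only if (\ref{eq:ode2}) holds. The conclusion follows from Proposition \ref{prop:hyp}.\qed

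\noindent{\em Proof of Theorem \ref{thm:main}:} We first choose $w$. Extend $G$ by $1$ to the negative half-line. Let $\chi\geq 0$ be a smooth function with integral $1$ and support in $(1,2)$, and set
$$
Q(s)=\int\chi(\sigma)\,G\Big(\frac{|s|-\sigma}{2}\Big)\,d\sigma .
$$
Then $Q$ is smooth, even, and nondecreasing on $[0,\infty)$. Since $G(|s|/2-1)\leq Q(s)\leq G(|s|/2)$, we have
\begin{equation}\label{eq:Q}
1\leq Q(s)\leq G(|s|/2)\qquad\mbox{and}\qquad\int_0^\infty Q^{-1/2}<\infty .
\end{equation}
Let $w$ be the solution of
$$
w''=Qw,\qquad w(0)=1,\qquad w'(0)=0 .
$$
It is even, and increasing on $[0,\infty)$. Put
$$
P=p^2+w^{-2}\qquad\mbox{and}\qquad I(s)=w(s)^{-m}\int_0^sw(\sigma)^m\,d\sigma .
$$

\begin{lemma}\label{le:w}
We have $1\leq P\leq Q$, $(1+|p|)^2\leq 4P$ and $0\leq p'\leq Q$. Moreover, $I\leq 1$ on $[0,\infty)$ and $\int_0^\infty I<\infty$.
\end{lemma}
\proof We may assume that $s\geq 0$. Integrating $((w')^2)'=Q\,(w^2)'$ and using that $Q$ is nondecreasing, we get
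$$
w^2-1\leq (w')^2\leq Q(s)(w^2-1).
$$
Hence $1\leq P\leq Q$. The next two assertions follow from $P\geq\max\{1,p^2\}$ and $p'=Q-p^2$.

Since $p'+p^2\geq 1$ and $p(0)=0$, Riccati comparison gives $p\geq\tanh s$. Thus
\begin{equation}\label{eq:ratio}
\Big(\frac{w(\sigma)}{w(s)}\Big)^m\leq\frac{w(\sigma)}{w(s)}\leq\frac{\cosh\sigma}{\cosh s}\leq 2\exp(\sigma-s)
\qquad\mbox{for }0\leq\sigma\leq s .
\end{equation}
In particular, $I(s)\leq\tanh s\leq 1$. For $\sigma\geq 1$, comparison on $[\sigma-1,\sigma]$ with the constant $Q(\sigma-1)$ gives
$$
p(\sigma)\geq\tanh(1)\sqrt{Q(\sigma-1)} .
$$
As $p$ is nondecreasing, $w(s)\geq w(\sigma)\exp(p(\sigma)(s-\sigma))$ for $s\geq\sigma$. Using this for $\sigma\geq 1$ and (\ref{eq:ratio}) for $\sigma\leq 1$, we find
\begin{align*}
\int_0^\infty I&=\int_0^\infty\!\!\int_\sigma^\infty\Big(\frac{w(\sigma)}{w(s)}\Big)^mds\,d\sigma\\
&\leq 2+\int_1^\infty\frac{d\sigma}{p(\sigma)}\leq 2+\coth(1)\int_0^\infty Q^{-1/2}<\infty .
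\end{align*}\qed

In the rest of this proof, $C$ denotes positive constants that depend only on $n$ and $Q$.

\begin{lemma}\label{le:sol}
For every sufficiently small $h>0$, the system {\rm(\ref{eq:ode1})}, {\rm(\ref{eq:ode2})} has a smooth solution on $\R$ with $h\leq H\leq Ch$ and $|\delta|\leq H$. The functions $\kappa$ and $\mu$ given by {\rm(\ref{eq:kmu})} satisfy
\begin{equation}\label{eq:est}
|\kappa|+|\mu|\leq Ch,\qquad|\kappa'|+|\mu'|\leq Ch\sqrt P,\qquad|\mu''|\leq ChQ .
\end{equation}
\end{lemma}
\proof Write $c=(n-4)/(2n-2)$, so that $|c|\leq 1$, and $q=n+(H^2+m\delta^2)/n$. Where $H>0$ the system takes the form
\begin{equation}\label{eq:sys}
H''=qH-mpH',\qquad\delta'=cH'-\Big(np+\frac{H'}{H}\Big)\delta .
\end{equation}
Take the solution with $H(0)=h$ and $H'(0)=\delta(0)=0$. Since $p$ is odd, $H$ and $\delta$ are even, so it is enough to consider $s\geq 0$.

Let $[0,S)$ be the maximal interval on which the solution exists with $0<H<1$ and $|\delta|<1$. On this interval $n\leq q\leq n+1$, and
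$$
w^mH'=\int_0^sw^mqH,\qquad w^nH\delta=c\int_0^sw^nHH' .
$$
The first identity shows that $H$ is nondecreasing, and then that
$$
0\leq H'\leq(n+1)IH .
$$
By Lemma \ref{le:w}, it follows that $H'\leq(n+1)H$ and
$$
h\leq H\leq\Lambda h,\qquad\mbox{where }\ \Lambda=\exp\Big((n+1)\int_0^\infty I\Big).
$$
Since $w$ and $H$ are nondecreasing, the second identity gives $|\delta|\leq H-h$. If $\Lambda h\leq 1/2$, then $(H,H',\delta)$ stays in a compact subset of $(0,1)\times\R\times(-1,1)$. Therefore $S=\infty$.

So far we know that $H$, $|H'|$ and $|\delta|$ are at most $Ch$, and that $|H'|/H\leq C$. By (\ref{eq:sys}),
$$
|H''|+|\delta'|\leq Ch(1+p)\qquad\mbox{and}\qquad|(H'/H)'|\leq C(1+p).
$$
Differentiating the second equation in (\ref{eq:sys}), we obtain
$$
\delta''=cH''-\Big(np'+\Big(\frac{H'}{H}\Big)'\Big)\delta-\Big(np+\frac{H'}{H}\Big)\delta' .
$$
Hence $|\delta''|\leq Ch\big(p'+(1+p)^2\big)$. Now (\ref{eq:est}) follows from (\ref{eq:kmu}) and Lemma~\ref{le:w}.\qed

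For small $h$ we have $|\kappa|,|\mu|\leq 1/2$. By Theorem \ref{thm:ode}, we obtain a complete, properly embedded, biharmonic hypersurface, with $H\geq h$ and $|A|\leq H\leq Ch$.

It remains to estimate $\bar K$. Let $O(h)$ stand for functions bounded in absolute value by $Ch$ on all of $\R^2$. Both $J$ and $L$ are of the form $(1+O(h))\cosh t$. In particular, $\sinh t/J$ and $\sinh t/L$ are bounded. Substituting (\ref{eq:est}) in the definitions of $a$, $b$ and $e$, and using $|p|\leq\sqrt P$ and $1\leq P\leq Q$, we get
$$
a=1+\frac{Q-1+O(h)Q}{\cosh^2t},\qquad b=\frac{O(h)\sqrt Q}{\cosh^3t},\qquad e=1+\frac{P-1+O(h)P}{\cosh^2t}.
$$
Set $\hat Q=1+(Q-1)/\cosh^2t$ and $\hat P=1+(P-1)/\cosh^2t$. Then
$$
1\leq\hat P\leq\hat Q\leq Q,\qquad\frac{Q}{\cosh^2t}\leq\hat Q,\qquad\frac{P}{\cosh^2t}\leq\hat P .
$$
Consequently
$$
a=(1+O(h))\hat Q,\qquad b=O(h)\hat Q^{1/2},\qquad e=(1+O(h))\hat P .
$$
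It follows that, for all real $x$ and $y$,
$$
(1-Ch)(x^2+\hat Qy^2)\leq x^2+2bxy+ay^2\leq(1+Ch)(x^2+\hat Qy^2).
$$
By Proposition \ref{prop:curv}, there is a constant $C_0$, independent of $h$, such that
$$
-(1+C_0h)\,Q(s)\leq\bar K\leq-(1-C_0h).
$$

Let $o$ be a point with $t=s=0$. By (\ref{eq:complete}) we have $|s|\leq 2d$, so $Q(s)\leq G(d)$ by (\ref{eq:Q}). Now multiply $\bar g$ by $1+C_0h$. This preserves (\ref{eq:bih}), increases distances and decreases $|A|$. The new metric satisfies
$$
-G(d)\leq\bar K\leq-\frac{1-C_0h}{1+C_0h}.
$$
Since $\bar M$ is diffeomorphic to $\R^{n+1}$, it is a Hadamard manifold, and all assertions hold when $h$ is small enough.\qed

\noindent{\em Proof of Corollary \ref{cor:false}:} Theorem \ref{thm:main} settles codimension one. Suppose that $(\bar M,\bar g)$ is a Hadamard manifold that satisfies (\ref{eq:bounds}), and endow $\R\times\bar M$ with the complete metric $d\tau^2+\cosh^2\!\tau\,\bar g$. Each of its sectional curvatures is a convex combination of $-1$ and a sectional curvature of $\bar M$ at the projected point. Moreover, the projection onto $\bar M$ does not increase distances. Hence (\ref{eq:bounds}) still holds, with base point $(0,o)$.

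The slice $\{0\}\times\bar M$ is totally geodesic. Therefore a submanifold of $\bar M$ that satisfies (\ref{eq:bih}) also satisfies it in $\R\times\bar M$, with the same $\Hv$. The conclusion follows by induction on the codimension.\qed

\noindent{\em Proof of Theorem \ref{thm:proper}:} With $\chi$ as above, let $G_1(r)=\int\chi(\sigma)G(r+\sigma)\,d\sigma$. This function is smooth and nondecreasing, and $G(r)\leq G_1(r)\leq G(r+2)$. Thus
$$
\psi(r)=\int_0^rG_1^{-1/2}
$$
is concave and tends to infinity, and $0<\psi'\leq G^{-1/2}\leq 1$. Put $\rho=\sqrt{1+d^2}$ and $\Psi=\psi(\rho)$.

We claim that near each $y\in\bar M$ there is a smooth function $\tilde\Psi\geq\Psi$ such that, at $y$,
\begin{equation}\label{eq:barrier}
\tilde\Psi=\Psi,\qquad|\nabla\tilde\Psi|\leq 1,\qquad\Hess\tilde\Psi\leq 2\bar g .
\end{equation}
Lift a minimizing geodesic from the base point $o$ to $y$ to the universal cover of $\bar M$, which is a Hadamard manifold. The distance to the initial point of the lift defines a function $\tilde d\geq d$ near $y$, such that $\tilde d(y)=d(y)$ and $\tilde d^{\,2}$ is smooth. Along the geodesic we have $\bar K\geq-G(d(y))$. Let $\tilde\rho=(1+\tilde d^{\,2})^{1/2}$. The Hessian comparison theorem and the inequality $x\coth x\leq 1+x$ give, at $y$,
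$$
\Hess\tilde\rho\leq\frac1\rho\,\Hess(\tilde d^{\,2}/2)\leq\frac{1+d\sqrt{G(d)}}{\rho}\,\bar g\leq 2\sqrt{G(d)}\,\bar g .
$$
Since $\psi'(\rho)\leq G(d)^{-1/2}$ and $\psi''\leq 0$, the function $\tilde\Psi=\psi(\tilde\rho)$ satisfies (\ref{eq:barrier}).

Now let $f\colon M^n\to\bar M$ be proper and biharmonic. Set $u=|\Hv|^2$ and $v=-(1+u)^{-1/4}$. By (\ref{eq:ko}),
\begin{equation}\label{eq:v}
\Delta v\geq\frac{u^2}{2n(1+u)^{5/4}}-5(1+u)^{1/4}|\nabla v|^2 .
\end{equation}
The function $v$ is bounded and $\Psi\circ f$ is proper. Hence, for $0<\eta<1$, the function $v-\eta\,\Psi\circ f$ attains its maximum at some point $x_\eta$. If $\tilde\Psi$ is chosen for $y=f(x_\eta)$, then $v-\eta\,\tilde\Psi\circ f$ has a local maximum at $x_\eta$. By (\ref{eq:barrier}), at that point
$$
|\nabla v|\leq\eta\qquad\mbox{and}\qquad\Delta v\leq\eta\,\Delta(\tilde\Psi\circ f)\leq\eta(2n+\sqrt u).
$$
Together with (\ref{eq:v}), this gives
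$$
\frac{u^2}{(1+u)^{7/4}}\leq 2n(2n+6)\,\eta\qquad\mbox{at }x_\eta .
$$
The left side is an increasing function of $u$, so $u(x_\eta)\to 0$ and $v(x_\eta)\to-1$ as $\eta\to 0$. For any fixed $x\in M^n$ we have $v(x)\leq v(x_\eta)+\eta\,\Psi(f(x))$, because $\Psi\geq 0$. Letting $\eta\to 0$, we obtain $v(x)\leq-1$, that is, $u(x)=0$.\qed

\noindent{\em Proof of Corollary \ref{cor:sharp}:} Theorem \ref{thm:proper} shows that $(ii)$ implies $(i)$. If $(ii)$ fails, then Theorem \ref{thm:main} provides a counterexample to $(i)$.\qed

\noindent{\em Proof of Theorem \ref{thm:surfaces}:} We use the following local estimate, which is a standard application of the method of Cheng and Yau \cite{cy}.

\begin{lemma}\label{le:local}
Let $M^2$ be complete, with Gaussian curvature at least $-\tau^2$ on a ball $B_R(x_0)$, where $\tau>0$. If $u\geq 0$ is smooth and $\Delta u\geq u^2$, then $u\leq(64+8\tau R)/R^2$ on $B_{R/2}(x_0)$.
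\end{lemma}
\proof Let $r$ be the distance to $x_0$ and $\phi=R^2-r^2$. We may assume that $\phi^2u$ has a positive maximum on $B_R(x_0)$. By Calabi's trick, we may treat $\phi$ as smooth at the maximum point. At that point $\nabla u/u=-2\nabla\phi/\phi$, and
$$
0\geq\Delta\log(\phi^2u)\geq u+2\frac{\Delta\phi}{\phi}-6\frac{|\nabla\phi|^2}{\phi^2}.
$$
Since $|\nabla\phi|\leq 2R$ and $-\Delta\phi\leq 4+2\tau R$, the maximum of $\phi^2u$ is at most $R^2(32+4\tau R)$. On $B_{R/2}(x_0)$ we have $\phi^2\geq R^4/2$, and the estimate follows.\qed

We may assume that $M^2$ is connected and simply connected, so that $N$ is globally defined. By (\ref{eq:ko}), the lemma applies to $u=H^2$. If $|A|$ is bounded, then the Gaussian curvature is bounded by the Gauss equation, and letting $R\to\infty$ gives $H=0$.

Suppose, then, that $|A|$ is unbounded and that $H$ does not vanish identically. By (\ref{eq:normal}) and the unique continuation theorem \cite{aronszajn}, $H$ does not vanish identically on any nonempty open set.

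Choose points $y_j$ with $|A|(y_j)\geq 2j$. Let $x_j$ maximize the function $|A|(x)\,(1-\mathrm{dist}(x,y_j))$ on the closed unit ball about $y_j$. Then $\lambda_j=|A|(x_j)\geq 2j$, and $|A|\leq 2\lambda_j$ on $B_{j/\lambda_j}(x_j)$. Multiply the metrics of $M^2$ and $\bar M^3$ by $\lambda_j^2$. In the new metrics,
$$
|A|(x_j)=1,\qquad|A|\leq 2\ \mbox{ on }B_j(x_j),\qquad-k_j\leq\bar K\leq 0,\qquad|Z|\leq 2k_j,
$$
where $k_j=k/\lambda_j^2\to 0$. For large $j$, the Gaussian curvature has absolute value at most $3$ on $B_j(x_j)$. Lemma \ref{le:local} then shows that
\begin{equation}\label{eq:Hsmall}
\sup_{B_1(x_j)}|H|\to 0\qquad\mbox{as }j\to\infty .
\end{equation}

The exponential map at $x_j$ is a local diffeomorphism on the unit ball of $T_{x_j}M$, and we pull everything back by it. By the theorem of Jost and Karcher \cite{jk}, there are harmonic coordinates about the origin, on a ball of radius independent of $j$, in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in $C^{1,1/2}$. The coefficient of $H$ on the right side of (\ref{eq:normal}) lies between $0$ and $6$. Hence interior $W^{2,4}$ estimates bound $|\nabla H|$ on a smaller ball, uniformly in $j$.

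By (\ref{eq:codazzi}), the traceless part $A^0$ of $A$ satisfies
$$
\dv A^0=\tfrac12\nabla H-Z,
$$
and the right side is uniformly bounded on that ball. On traceless symmetric tensors of a surface the divergence is elliptic: in an orthonormal frame it is a Cauchy--Riemann operator, up to terms of order zero. Interior estimates therefore bound $A^0$ in $W^{1,4}$, hence in $C^{0,1/2}$, on a still smaller ball, again uniformly in $j$. At the origin, $|A^0|^2=1-H^2/2\to 1$. Thus there is $r_0>0$ such that, for all large $j$, we have $|A^0|\geq 1/2$ on the closed geodesic disc $D_j$ of radius $r_0$ about the origin.

The eigenvalues of $2A+H\,\Id$ are $2H\pm\sqrt2\,|A^0|$. By (\ref{eq:Hsmall}), for large $j$ they have absolute value at least $1/2$ on $D_j$. It follows from (\ref{eq:tangent}) that
$$
|\nabla H|\leq 8k_j|H|\qquad\mbox{on }D_j .
$$
By Gronwall's inequality, $H$ vanishes on $D_j$ either everywhere or nowhere, and the first case has been excluded. Now (\ref{eq:normal}) gives
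$$
\Delta\log|H|\geq|A|^2-|\nabla\log|H||^2\geq\tfrac14-64k_j^2 .
$$
Integrating over $D_j$, we obtain
$$
\big(\tfrac14-64k_j^2\big)\,\mathrm{area}(D_j)\leq 8k_j\,\mathrm{length}(\partial D_j).
$$
The curvature bound keeps the area bounded away from zero and the length bounded above. Since $k_j\to 0$, this is a contradiction.\qed

\begin{remarks}{\em
$(i)$ The mean curvature of our examples is a bounded function with $\Delta H\geq n\inf H>0$. Such a function can only exist on a stochastically incomplete manifold, and the condition $\int^\infty I<\infty$ of Lemma \ref{le:w} is the usual test for stochastic incompleteness of warped products; see \cite{grigoryan}, \cite{prs}.

\medskip
\noindent$(ii)$ For $n=4$ the right side of (\ref{eq:ode2}) vanishes. Then $\delta\equiv 0$ and our hypersurfaces are umbilical, like the incomplete ones of \cite{outang}. For $n\neq 4$, equation (\ref{eq:ode2}) does not allow an umbilical solution with nonconstant mean curvature.

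\medskip
\noindent$(iii)$ The proof of Theorem \ref{thm:main} works for any smooth even function $Q\geq 1$ that is nondecreasing on $[0,\infty)$ and satisfies $\int_0^\infty Q^{-1/2}<\infty$. The choice $Q(s)=1+s^4$ gives real analytic counterexamples. One may also replace $\Hy^{n-1}$ by any closed quotient $F$. This gives counterexamples diffeomorphic to $\R\times F$ in complete negatively curved manifolds.

\medskip
\noindent$(iv)$ Our results do not decide Chen's original conjecture in Euclidean space. Nor do they decide whether a complete, non-proper, biharmonic submanifold of a manifold with bounded nonpositive curvature must be minimal, except in the case covered by Theorem \ref{thm:surfaces}.}
\end{remarks}

\end{document}
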